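# A short proof of singly-exponential dynamic-consistency checking for conditional temporal networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comin and Rizzi proved that dynamic consistency of a conditional simple temporal network can be decided, and a strategy constructed, in (pseudo) singly-exponential time. Their proof passes through hyper temporal networks and mean payoff games. We give a short self-contained proof that uses neither. It suffices to compare scenarios that differ in one proposition, and longest paths then confine the execution times to a short explicit list. The resulting time bound is smaller than theirs and does not depend on the reaction time.

## 1. Known results and what is new

Consider a conditional simple temporal network (CSTN) with $n$ events, $m$ constraints, $k$ propositions and $S=2^k$ scenarios. Its weights are integers of absolute value at most $W$, where $W\ge1$. Definitions are in Section 2.

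### Known results

Tsamardinos, Vidal and Pollack [1] decided dynamic consistency in doubly-exponential time. The main theorem of Comin and Rizzi [2, Theorem 5] has two parts.

1. For a rational reaction time $\varepsilon=N/D$, $\varepsilon$-dynamic consistency can be decided in time
$$O\big((S^2m^2+S^3mnk+S^4n^2k)\,WD\big).$$
2. Dynamic consistency can be decided in time
$$O\big((S^3m^2n+S^4mn^2k+S^5n^3k)\,W\big).$$

In both parts a strategy is returned when one exists.

Their proof builds a hyper temporal network with a hyperarc for every pair of scenarios and every event common to the two. It bounds the reaction time by rounding fractional parts, and scales the weights to integers. It then invokes a reduction to mean payoff games [3] and an algorithm for those games [4]. The extended version [5] takes the same route, and the treatment of instantaneous reactions in [6] reduces to it.

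There are two other lines of work.

- Hunsberger, Posenato and Combi [7] and Hunsberger and Posenato [8, 9, 10] give practical algorithms, for several reaction semantics, that propagate labelled constraints. This approach requires a calculus of labels, a soundness proof for each rule, and a completeness proof that constructs a strategy from the propagated network.
- Cairo and Rizzi [11] show that the decision problem is PSPACE-complete. This does not by itself give the bounds above.

### The result

**Theorem.** *Given a CSTN with $k\ge1$ and a rational $\varepsilon>0$, the algorithm of Section 3 decides $\varepsilon$-dynamic consistency in time*
$$O\big(S^3\,nk\,(m+nk)\,W\big),$$
*and returns a viable $\varepsilon$-dynamic strategy if one exists. Run with $\varepsilon=1/(kS)$, it decides dynamic consistency in the same time, and returns a viable dynamic strategy if one exists.*

As in [2], arithmetic operations have unit cost.

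The theorem gives both parts of [2, Theorem 5]. Since $k\le S$, our bound is $O((S^3mnk+S^4n^2k)W)$. This is within the first bound for every $D\ge1$, and the second bound is the first with $D=Sn$. When $k=0$ the network is an ordinary system of difference constraints. Bellman–Ford on the at most $2m$ constrained events then takes time $O(m^2)$, which is also within both bounds.

### What is new, and credit

Two observations shorten the proof.

- **Single flips suffice.** A viable strategy is $\varepsilon$-dynamic as soon as the defining inequality holds for scenarios differing in one proposition. Every constraint then has at most three unknowns, and a naive solver is fast enough.
- **The number of candidate times is bounded independently of $\varepsilon$.** We search among numbers $a+b\varepsilon$ with bounded integers $a,b$, rather than on a grid of mesh $1/D$. One longest-path argument gives both this list and the reaction-time bound. No rounding, scaling or game theory is needed.

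The remaining ingredients are known, and we prove what we use. A single-flip property appears as a *necessary* condition in [11, Lemma 1], which also credits [7]. We need its sufficiency. Choosing a satisfied disjunct from each constraint is also done in [2]. Bounding a solution by path lengths and repairing violated constraints monotonically are standard for max-atom systems, AND/OR scheduling and energy games [12, 13, 4].

## 2. Definitions

We use the model of [2]. A *label* is a conjunction of literals over a set $P$ of propositions. A CSTN consists of:

- a set $V$ of events, each with a label $L(u)$;
- a distinct *observation event* $o_p\in V$ for each $p\in P$;
- a set of labelled constraints $v-u\le w$, with $u,v\in V$ and $w\in\mathbb Z$.

The model requires the following.

- **(WD1)** The label of a constraint implies the labels of its two events.
- **(WD2)** If $p$ or $\neg p$ occurs in $L(u)$, then $L(u)$ implies $L(o_p)$, and there is a constraint $o_p-u\le w$ with label $L(u)$ and $w<0$.

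The third condition of [2], WD3, is not needed here.

A *scenario* $s$ is a truth assignment to $P$. Let $V_s$ be the set of events whose labels are true in $s$, and let $s^p$ be $s$ with the value of $p$ flipped.

A *strategy* $x$ assigns a real time $x_s(u)$ to each scenario $s$ and each $u\in V_s$. We write $x_s(u)=+\infty$ for $u\notin V_s$. The strategy is *viable* if each $x_s$ satisfies the constraints whose labels are true in $s$. By WD2, a viable strategy satisfies
$$x_s(o_p)<x_s(u)\qquad\text{whenever } u\in V_s \text{ and } L(u) \text{ mentions } p. \tag{$*$}$$

The first time at which an observation made in $s$ rules out the scenario $t$ is
$$\tau(s,t)=\min\{x_s(o_p): s(p)\ne t(p)\},\qquad \min\emptyset=+\infty .$$
Thus the observations made strictly before $u$ in $s$ are consistent with $t$ exactly when $x_s(u)\le\tau(s,t)$. The definitions of [2] therefore read as follows, where $s,t$ range over all scenarios and $u$ over $V_s\cap V_t$.

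- $x$ is *dynamic* if $x_s(u)\le\tau(s,t)$ implies $x_s(u)=x_t(u)$.
- $x$ is *$\varepsilon$-dynamic* if $x_s(u)\ge\min\{x_t(u),\ \tau(s,t)+\varepsilon\}$.

The network is *dynamically consistent* if it has a viable dynamic strategy. It is *$\varepsilon$-dynamically consistent* if it has a viable $\varepsilon$-dynamic strategy.

## 3. The proof

For $\varepsilon>0$, let $C_\varepsilon$ be the following system in the at most $nS$ real unknowns $x_s(u)$, $u\in V_s$:
$$x_s(u)\ \ge\ x_s(v)-w \qquad\text{for each constraint } v-u\le w \text{ whose label is true in } s, \tag{1}$$
$$x_s(u)\ \ge\ \min\{x_{s^p}(u),\ x_s(o_p)+\varepsilon\}\qquad\text{for each } p\in P \text{ and } u\in V_s\cap V_{s^p}. \tag{2}$$
If $o_p\notin V_s$, the second term of the minimum is infinite and is dropped. The system has at most $K=S(m+nk)$ constraints, each with at most three unknowns.

### Step 1. Single flips suffice

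**Lemma 1.** *The solutions of $C_\varepsilon$ are exactly the viable $\varepsilon$-dynamic strategies, and they are all dynamic.*

*Proof.* Condition (1) is viability, and (2) is the case $t=s^p$ of being $\varepsilon$-dynamic. So every viable $\varepsilon$-dynamic strategy is a solution.

Conversely, let $x$ be a solution. It is both $\varepsilon$-dynamic and dynamic once we show that, for $u\in V_s\cap V_t$,
$$x_s(u)<\tau(s,t)+\varepsilon\quad\Longrightarrow\quad x_s(u)=x_t(u). \tag{3}$$

We use induction on the number of propositions on which $s$ and $t$ differ. The case $s=t$ is trivial. Otherwise assume the hypothesis of (3), choose $p$ with $s(p)\ne t(p)$, and put $r=s^p$ and $\theta=x_s(o_p)\ge\tau(s,t)$. The conjunction $L(u)$ is true in both $s$ and $t$, so it does not mention $p$. Hence $u\in V_r$.

*(i) $x_r(o_p)=\theta$.* If $o_p\notin V_s\cup V_r$, both sides are infinite. Otherwise $(*)$ shows that $L(o_p)$ does not mention $p$, so $o_p\in V_s\cap V_r$. Then (2) for the event $o_p$ gives $x_s(o_p)\ge x_r(o_p)$, and symmetrically the reverse inequality.

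*(ii) $x_r(u)=x_s(u)$.* Since $x_s(u)<\theta+\varepsilon$, (2) at $s$ gives $x_s(u)\ge x_r(u)$. By (i), (2) at $r$ gives $x_r(u)\ge\min\{x_s(u),\theta+\varepsilon\}=x_s(u)$.

*(iii) $\tau(r,t)\ge\tau(s,t)$.* Every event $v$ satisfies $x_r(v)\ge\min\{x_s(v),\theta\}$. This is trivial if $v\notin V_r$, and follows from (2) and (i) if $v\in V_r\cap V_s$. If $v\in V_r\setminus V_s$, then $L(v)$ mentions $p$, and it follows from $(*)$ and (i). Now take $v=o_q$ with $r(q)\ne t(q)$. Then also $s(q)\neq t(q)$, so both $x_s(o_q)$ and $\theta$ are at least $\tau(s,t)$.

By (ii) and (iii), $x_r(u)<\tau(r,t)+\varepsilon$. Induction gives $x_t(u)=x_r(u)=x_s(u)$. ∎

### Step 2. A short list of times suffices

Define
$$T_\varepsilon=\{a+b\varepsilon:\ a,b\in\mathbb Z,\ |a|\le nSW,\ 0\le b\le kS\}.$$
Whatever $\varepsilon$ is, $|T_\varepsilon|=O(S^2nkW)$.

**Lemma 2.**

*(a) If $C_\varepsilon$ has a solution, it has one with all unknowns in $T_\varepsilon$.*

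*(b) If the network is dynamically consistent, then $C_{1/(kS)}$ has a solution.*

*Proof.* (a) Let $x$ be a solution, and index the unknowns by single letters. Each constraint is a disjunction of at most two inequalities of the form $x_i\ge x_j+c$. Choose one that $x$ satisfies, and draw an arc from $j$ to $i$ of length $c$.

Call the arc a *reaction arc* if it comes from a term $x_s(o_p)+\varepsilon$. Reaction arcs leave only the at most $kS$ unknowns $x_s(o_p)$. All other arcs have integer lengths in $[-W,W]$. So every simple path or simple cycle has length $a+b\varepsilon\in T_\varepsilon$, where $b$ counts its reaction arcs and $a$ is the total length of its other arcs.

Summing the chosen inequalities around a cycle shows that no cycle has positive length. Let $y_i$ be the greatest length of a walk ending at $i$, with the empty walk allowed. It is attained by a simple path, so $y_i\in T_\varepsilon$. Extending a walk by one arc gives $y_i\ge y_j+c$ for every arc. Hence $y$ solves $C_\varepsilon$.

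(b) Let $x$ be viable and dynamic. Choose $\delta>0$ no larger than any positive difference between two of its times. Then $x$ solves $C_\delta$: in (2), either $x_s(u)\le x_s(o_p)$, and then $x_s(u)=x_{s^p}(u)$, or else $x_s(u)\ge x_s(o_p)+\delta$.

Form the graph of part (a) for $x$ and $C_\delta$. A simple cycle with $b\ge1$ reaction arcs has $a+b\delta\le0$. So $a\le-1$, and therefore $a+b/(kS)\le0$. Thus changing the length of every reaction arc to $1/(kS)$ creates no positive cycle. As in (a), the longest-walk lengths now solve $C_{1/(kS)}$. ∎

### Step 3. Postpone whatever is too early

**Algorithm.** Set every unknown to $\min T_\varepsilon$. While some constraint of $C_\varepsilon$ is violated, advance its left-hand unknown to the next element of $T_\varepsilon$; if there is no next element, answer NO. When no constraint is violated, return $x$.

**Lemma 3.** *In time $O(K|T_\varepsilon|)$, the algorithm returns a solution of $C_\varepsilon$ if one exists, and answers NO otherwise.*

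*Proof.* Anything returned is a solution. Suppose a solution exists, and by Lemma 2(a) take one, $y$, with values in $T_\varepsilon$. Initially $x\le y$ coordinatewise. Each constraint has the form $x_i\ge f(x)$ with $f$ nondecreasing. If it is violated while $x\le y$, then
$$x_i<f(x)\le f(y)\le y_i .$$
So the next element after $x_i$ exists and is at most $y_i$. Hence $x\le y$ throughout, and the algorithm never answers NO.

To find violated constraints, keep a stack that initially holds all constraints. Pop one and test it. Whenever an unknown advances, push every constraint containing it, including the one just tested. Every violated constraint is then always on the stack. Each unknown advances fewer than $|T_\varepsilon|$ times, so each constraint is pushed at most $3|T_\varepsilon|$ times. Each test takes constant time, for a total of $O(K|T_\varepsilon|)$.

The preparation fits in the same bound. Writing down $C_\varepsilon$ takes time $O(kS(m+n))$. We list $T_\varepsilon$ in order by merging $kS+1$ increasing lists, one for each $b$. This costs $O(kS)$ per element, and $kS\le K$. ∎

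### Proof of the theorem

By Lemmas 1 and 3, the algorithm decides $\varepsilon$-dynamic consistency and returns the required strategy in time
$$O(K|T_\varepsilon|)=O\big(S^3nk(m+nk)W\big).$$

Now take $\varepsilon=1/(kS)$. If the network is dynamically consistent, then $C_\varepsilon$ has a solution by Lemma 2(b), and the algorithm returns one. Conversely, anything it returns is viable and dynamic by Lemma 1. ∎

**Remark.** For $\varepsilon=N/D$, every time value used is a multiple of $1/D$ whose numerator has $O(k+\log(nWND))$ bits, so the unit-cost convention hides no large numbers. Also, since $k\le n$, Lemmas 1 and 2(b) imply the reaction-time bound $1/(nS)$ of [2, Theorems 3 and 4].
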